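\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tn}[2]{\|T_{\tau,#1}\otimes\Id_{#2}\|_{#1}}

\title{Extrapolation of Vector valued Rearrangement Operators
by Partial Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of P.~F.~X.~M\"uller's extrapolation law for
rearrangements of the Haar system, and obtain it with an absolute constant:
For every Banach space $X$ and $0<q\le p<2$,
$$
\Tn{q}{X}^{\frac{q}{2-q}}\le e^{3/2}\,\Tn{p}{X}^{\frac{p}{2-p}} .
$$
The proof uses one summation by parts, applied twice, together with H\"older's
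inequality and the contraction principle. It needs neither atoms, nor BMO, nor
the scalar valued extrapolation theorem. The same two steps give M\"uller's
theorem on rearrangements that are bounded for all UMD spaces.
\end{abstract}

\section{Introduction}
This note contains an elementary proof of the extrapolation theorems of
M\"uller \cite{m2}. An injective map $\tau$ on the dyadic intervals induces the
linear operators
$$
T_{\tau,p}:\ \frac{h_I}{|I|^{1/p}}\mapsto\frac{h_{\tau(I)}}{|\tau(I)|^{1/p}},
\qquad 0<p<\infty .
$$
As in \cite{m2}, $\|T_{\tau,p}\|_p$ is the norm on dyadic $H^p$, and
$\Tn{p}{X}$ is the norm on the space $H^p_X$ defined by Rademacher averages.
The subscript $L^p_X$ indicates the norm on the Bochner--Lebesgue space.
For $0<q\le p<2$ we prove
\begin{equation}\label{law}
\Tn{q}{X}^{\frac{q}{2-q}}\le e^{3/2}\,\Tn{p}{X}^{\frac{p}{2-p}} .
\end{equation}
This is the main theorem of \cite{m2}, where it appears with an unspecified
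constant $A(p,q)$. We obtain it from the finer estimate
\begin{equation}\label{fine}
\Tn{q}{X}\le
\Big(e^3\,\|T_{\tau,p}\|_p^{\frac{2p}{2-p}}\Big)^{\frac1q-\frac1p}\,\Tn{p}{X}.
\end{equation}
We first describe what the earlier proofs depend on. References to \cite{gm}
and \cite{m2} are to the arXiv versions.

\paragraph{The scalar valued law.}
Geiss, M\"uller and Pillwein \cite{gmp} showed that the quantities
$\|T_{\tau,p}\|_p^{p/(2-p)}$, $0<p<2$, are mutually equivalent. They used
Pisier's extrapolation norm. A constructive approach to Pisier's factorization,
through the atomic decomposition, is due to M\"uller and Penteker \cite{mp}.
Smela \cite{smela} gave a second proof of the scalar theorem, based on the
maximal functions and the constant
\begin{equation}\label{mu}
\mu_\cL=\sup_{I\in\cL}\frac{|I|}{|\tau(I)|}\,1_{\tau(I)},
\qquad
C(\tau)=\sup_{\cL\neq\emptyset}\frac1{|\cL^*|}\int_0^1\mu_\cL .
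\end{equation}
Here $\cL$ is a collection of intervals in the domain of $\tau$, and $\cL^*$ is
its union. In \cite{m2} the constant $C(\tau)$ is called $C_1$.

\paragraph{The vector valued theorems.}
There are three theorems in \cite{m2}.
\begin{enumerate}
\item For $0<q\le p\le2$,
$$\Tn{q}{X}\le A_q\,C(\tau)^{1/q-1/p}\,\Tn{p}{X}.$$
The proof there uses the atomic decomposition of $H^q_X$. For $q>1$ it needs in
addition an estimate for sums of blocks under a Carleson packing condition.
\item The law \eqref{law}. It is derived from the first theorem by estimating
$C(\tau)$ in terms of an operator norm on BMO, passing to $H^1$ by duality, and
passing from $H^1$ to $H^p$ by the scalar valued law.
\item If $T_{\tau,p_0}\otimes\Id_E$ is bounded on $L^{p_0}_E$ for one
$p_0\in(1,\infty)$ and all UMD spaces $E$, then $T_{\tau,p}\otimes\Id_E$ and
its inverse are bounded on $L^p_E$ for all $p\in(1,\infty)$ and all UMD spaces
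$E$. Here the proof uses the characterization of rearrangements preserving BMO
\cite{m1}, the Carleson--Garnett condensation lemma, Rademacher type, and the
extrapolation theorems of \cite{gm}.
\end{enumerate}
We prove all three (Theorems~\ref{down}, \ref{main} and~\ref{umd}) without any
of these tools. The argument has two steps. First we bound $C(\tau)$ by testing
$T_{\tau,p}$ on one explicit function for each $\cL$. Then we pass from $H^q_X$
to $H^p_X$ by one explicit Haar multiplier. Both steps rest on
Lemma~\ref{abel}. The scalar valued law is obtained as a consequence.

\paragraph{Sources of the method.}
Dividing martingale differences by a power of an increasing process is a
classical device of Garsia \cite{garsia} and Maurey \cite{maurey}, and
Lemma~\ref{abel} is the summation by parts that underlies it. The closest
predecessor of our second step is \cite[Section~4]{gm}. There Geiss and
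M\"uller apply Maurey's method for $q>1$ to permutations with $|\tau(I)|=|I|$,
and their Proposition~4.4 corresponds to our estimate \eqref{W}. The pointwise
factorization of square functions through a maximal function comes from
\cite{smela,m2}. In the first step, the coefficients $c_I$ are those used on
BMO in \cite[Proposition~1]{m2}. Inequality \eqref{lower} is an instance of the
concave function inequality \cite[Section~20]{burk}, and we prove it by
Garsia's argument. What is added here is that these coefficients test
$T_{\tau,p}$ directly at every exponent, that Maurey's multiplier works for
arbitrary $\tau$ and all $q>0$ when it is built from partial square functions,
and that the test applies in $\ell^{2p}$ as well.

\section{Preliminaries}
We fix the notation and prove the lemma on partial summation.

\paragraph{Dyadic intervals and Haar sums.}
Let $\cD$ be the set of half-open dyadic subintervals of $[0,1)$. The Haar
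function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and
$0$ elsewhere. The dyadic intervals containing a given point form a chain under
inclusion. Throughout, $X\ne\{0\}$ is a Banach space, and all Haar sums
$f=\sum x_Ih_I$, $x_I\in X$, are finite. Integrals without limits are taken
over $[0,1)$.

\paragraph{The contraction principle.}
Let $(r_I)_{I\in\cD}$ be independent Rademacher functions. For real $a_I$,
\begin{equation}\label{contr}
\Big\|\sum a_Ir_Ix_I\Big\|_{L^2_X}\le\max|a_I|\,\Big\|\sum r_Ix_I\Big\|_{L^2_X}.
\end{equation}
This is Kahane's contraction principle. It holds because the left hand side is
convex in $(a_I)$ and takes the same value at all vertices of the cube
$\max|a_I|\le1$. In particular, deleting terms does not increase the norm of a
Rademacher sum.

\paragraph{The spaces $H^p_X$.}
For $f=\sum x_Ih_I$ and $0<p<\infty$ put
$$
\bS f(t)=\Big\|\sum_{I\ni t}r_Ix_I\Big\|_{L^2_X},
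\qquad
\|f\|_{H^p_X}=\|\bS f\|_{L^p}.
$$
This agrees with the definition in \cite{m2}, since the signs $h_I(t)$ can be
absorbed in the $r_I$. For $X=\bR$ we get $\bS f=(\sum x_I^21_I)^{1/2}$ and the
space $H^p$.

\paragraph{Rearrangements.}
We let $\tau:\cA\to\cD$ be injective on an arbitrary nonempty $\cA\subseteq\cD$.
Thus every statement about $\tau$ applies also to $\sigma=\tau^{-1}$, which is
defined on $\tau(\cA)$. Write $\gamma_I=|I|/|\tau(I)|$, so that
$$
(T_{\tau,p}\otimes\Id_X)\sum_{I\in\cA}x_Ih_I
=\sum_{I\in\cA}\gamma_I^{1/p}x_Ih_{\tau(I)} .
$$
As in \cite{m2}, operator norms are suprema over finite sums. We omit
$\otimes\Id_X$ when the operator is applied to a function. Clearly
$T_{\tau,p}^{-1}=T_{\sigma,p}$ and
$$
\|T_{\tau,2}\|_2=1,\qquad 1\le\|T_{\tau,p}\|_p\le\Tn{p}{X}.
$$
By monotone convergence it suffices to take finite collections $\cL$ in
\eqref{mu}. We put $\mu_\emptyset=0$.

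\paragraph{UMD spaces.}
The following standard facts \cite[Section~4.2]{hnvw} are used only for
Theorem~\ref{umd}. The spaces $\ell^r$, $1<r<\infty$, are UMD, and the dual of
a UMD space is UMD. If $E$ is UMD and $1<p<\infty$, then the norms of $L^p_E$
and $H^p_E$ are equivalent on finite Haar sums. (Average the UMD inequality
over the signs and apply Kahane's inequality.)

\paragraph{Partial summation.}
We shall use the next lemma once in $\bR$ and once in $L^2_X$.

\begin{lemma}\label{abel}
Let $y_1,\dots,y_n$ be vectors in a normed space, and assume that the numbers
$s_k=\|y_1+\dots+y_k\|$ satisfy $0<s_1\le\dots\le s_n$. Then for $0<\theta<1$,
$$
\Big\|\sum_{k=1}^n s_k^{\theta-1}y_k\Big\|\le\frac{s_n^\theta}{\theta}.
$$
\end{lemma}

\begin{proof}
Put $d_k=s_k^{\theta-1}-s_{k+1}^{\theta-1}$ for $k<n$, $d_n=s_n^{\theta-1}$,
and $s_0=0$. Then $d_k\ge0$, and the vector to be estimated equals
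$\sum_k d_k(y_1+\dots+y_k)$. Its norm is at most
\[
\sum_{k=1}^n d_ks_k=\sum_{k=1}^n s_k^{\theta-1}(s_k-s_{k-1})
\le\int_0^{s_n}s^{\theta-1}\,ds=\frac{s_n^\theta}{\theta}.\qedhere
\]
\end{proof}

\section{Extrapolation by Testing and Factorization}
We begin with the bound for $C(\tau)$.

\begin{prop}\label{test}
Let $0<\theta<1$ and $B<\infty$. Assume that
\begin{equation}\label{hyp}
\int\Big(\sum c_I\gamma_I^{1/\theta}1_{\tau(I)}\Big)^\theta
\le B\int\Big(\sum c_I1_I\Big)^\theta
\end{equation}
for all finitely supported families $c_I\ge0$, $I\in\cA$. Then
$C(\tau)\le e\,B^{1/(1-\theta)}$. In particular,
\begin{equation}\label{Cp}
C(\tau)\le e\,\|T_{\tau,p}\|_p^{\frac{2p}{2-p}},\qquad 0<p<2 .
\end{equation}
\end{prop}

\begin{proof}
Fix a finite nonempty $\cL\subseteq\cA$ and put $m=\int\mu_\cL$. Split
$\tau(\cL)^*$ into disjoint sets $F_I\subseteq\tau(I)$, $I\in\cL$, such that
$\mu_\cL=\gamma_I$ on $F_I$. All sums below run over those $I$ for which
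$|F_I|>0$. We test \eqref{hyp} with
$$
c_I=\frac{|F_I|}{|\tau(I)|},\qquad\text{for which}\qquad
m=\sum\gamma_I|F_I|=\sum c_I|I| .
$$
Write $u_I=c_I\gamma_I^{1/\theta}$ and $U=\sum u_I1_{\tau(I)}$. The function
$\sum c_I1_I$ has integral $m$ and vanishes outside $\cL^*$. Hence \eqref{hyp}
and H\"older's inequality give
\begin{equation}\label{upper}
\int U^\theta\le B\,m^\theta\,|\cL^*|^{1-\theta}.
\end{equation}

For a lower bound put $v_I=\sum_{J:\,\tau(J)\supseteq\tau(I)}u_J$. If the
intervals $\tau(I)$ containing a point $t$ are listed by decreasing length,
then the corresponding $v_I$ are the partial sums of $U(t)$. So $v_I\le U$ on
$\tau(I)$, and Lemma~\ref{abel} gives
$\sum v_I^{\theta-1}u_I1_{\tau(I)}\le U^\theta/\theta$. Since the sets
$F_I\subseteq\tau(I)$ are disjoint, integration yields
$$
\sum v_I^\theta|F_I|\le\int U^\theta
\qquad\text{and}\qquad
\sum v_I^{\theta-1}u_I|\tau(I)|\le\frac1\theta\int U^\theta .
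$$
Now $u_I|\tau(I)|=\gamma_I^{1/\theta}|F_I|$, so by H\"older's inequality for
sums,
\begin{equation}\label{lower}
m=\sum\Big(v_I^{\theta-1}u_I|\tau(I)|\Big)^{\theta}
\Big(v_I^\theta|F_I|\Big)^{1-\theta}
\le\theta^{-\theta}\int U^\theta .
\end{equation}
As $0<m<\infty$, we get from \eqref{upper} and \eqref{lower} that
$$
m\le\big(\theta^{-\theta}B\big)^{1/(1-\theta)}|\cL^*|
\le e\,B^{1/(1-\theta)}|\cL^*| .
$$
The last step uses $\log(1/\theta)\le(1-\theta)/\theta$.

To obtain \eqref{Cp}, apply $T_{\tau,p}$ to $\sum c_I^{1/2}h_I$. This gives
\eqref{hyp} with $\theta=p/2$ and $B=\|T_{\tau,p}\|_p^p$.
\end{proof}

The second step is the factorization. It does not require $p\le2$.

\begin{theorem}\label{down}
Let $0<q<p<\infty$. Then
$$
\Tn{q}{X}\le\frac pq\,C(\tau)^{\frac1q-\frac1p}\,\Tn{p}{X}.
$$
\end{theorem}

\begin{proof}
Put $\theta=q/p$ and $\delta=1/q-1/p$, so that $q\delta=1-\theta$. Let
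$f=\sum_{I\in\cL}x_Ih_I$, where $\cL\subseteq\cA$ is finite, all $x_I\neq0$,
and $\int(\bS f)^q=1$. Define
$$
s_I=\Big\|\sum_{J\in\cL,\ J\supseteq I}r_Jx_J\Big\|_{L^2_X},
\qquad
g=\sum_{I\in\cL}s_I^{\theta-1}x_Ih_I .
$$
By \eqref{contr} the $s_I$ are positive, do not decrease as $I$ shrinks, and
satisfy $s_I\le\bS f$ on $I$. Apply Lemma~\ref{abel} to the vectors
$r_Ix_I\in L^2_X$ with $I\ni t$, listed by decreasing length of $I$. It gives
$\bS g(t)\le(\bS f(t))^\theta/\theta$, and therefore
\begin{equation}\label{g}
\|g\|_{H^p_X}\le p/q .
\end{equation}
The Haar coefficients of $T_{\tau,q}f$ and $T_{\tau,p}g$ are related by
$$
\gamma_I^{1/q}x_I=(s_I^q\gamma_I)^\delta\cdot\gamma_I^{1/p}s_I^{\theta-1}x_I .
$$
Thus \eqref{contr} gives the pointwise estimate
\begin{equation}\label{fact}
\bS(T_{\tau,q}f)\le W^\delta\,\bS(T_{\tau,p}g),
\qquad\text{where}\quad W=\max_{I\in\cL}s_I^q\gamma_I1_{\tau(I)} .
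\end{equation}

To integrate $W$, let $\cL_\lambda=\{I\in\cL:s_I^q>\lambda\}$ for $\lambda>0$.
We have $\gamma_I1_{\tau(I)}\le\mu_{\cL_\lambda}$ whenever $\lambda<s_I^q$,
hence $W\le\int_0^\infty\mu_{\cL_\lambda}\,d\lambda$. Moreover
$\cL_\lambda^*\subseteq\{(\bS f)^q>\lambda\}$. By the definition of $C(\tau)$,
\begin{equation}\label{W}
\int W\le C(\tau)\int_0^\infty\big|\{(\bS f)^q>\lambda\}\big|\,d\lambda=C(\tau).
\end{equation}
Finally apply H\"older's inequality with $1/q=\delta+1/p$ to \eqref{fact}, and
insert \eqref{g} and \eqref{W}:
\[
\|T_{\tau,q}f\|_{H^q_X}\le\Big(\int W\Big)^\delta\|T_{\tau,p}g\|_{H^p_X}
\le\frac pq\,C(\tau)^\delta\,\Tn{p}{X}.\qedhere
\]
\end{proof}

The two steps combine to give the extrapolation law.

\begin{theorem}\label{main}
Let $0<q\le p<2$. Then \eqref{fine} holds, and
$$
\Tn{q}{X}^{\frac{q}{2-q}}\le e^{3/2}\,\Tn{p}{X}^{\frac{p}{2-p}} .
$$
\end{theorem}

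\begin{proof}
We may assume that $\delta=1/q-1/p>0$. Since $p/q=1+p\delta\le e^{2\delta}$,
Theorem~\ref{down} and \eqref{Cp} give \eqref{fine}. Next use
$\|T_{\tau,p}\|_p\le\Tn{p}{X}$ and
$1+\frac{2p\delta}{2-p}=\frac{p(2-q)}{q(2-p)}$ to get
$$
\Tn{q}{X}\le e^{3\delta}\,\Tn{p}{X}^{\frac{p(2-q)}{q(2-p)}} .
$$
Raise this to the power $q/(2-q)$, and note that $\delta\le(2-q)/(2q)$.
\end{proof}

The following three remarks are not used in any of the proofs.

\paragraph{Remark (the scalar case and $p=2$).}
Theorem~\ref{down} with $X=\bR$ and $p=2$, together with \eqref{Cp}, gives
\begin{equation}\label{scalar}
e^{-1}C(\tau)\le\|T_{\tau,q}\|_q^{\frac{2q}{2-q}}\le e^2\,C(\tau),
\qquad 0<q<2 .
\end{equation}
This is the two-sided law of \cite{gmp,smela}, with absolute constants. We also
recover the endpoint statement of \cite{m2}. If $\|T_{\tau,1}\|_1$ and
$\Tn{2}{X}$ are finite, then by \eqref{Cp} and Theorem~\ref{down} so is
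$\Tn{q}{X}$ for every $0<q\le2$.

\paragraph{Remark (the exponent in \eqref{fine}).}
Let $q<p$ and $\delta=1/q-1/p$. Formula (2) of \cite{m2} is printed with the
exponent $2\delta$ on $\|T_{\tau,p}\|_p$, where \eqref{fine} has
$2p\delta/(2-p)$. For $p\le1$ the printed form follows from \eqref{fine}. For
$1<p<2$ it has to be corrected to \eqref{fine}. Indeed, for $X=\bR$ it would
imply, by \eqref{scalar}, a uniform bound for $C(\tau)^{2\delta(1-1/p)}$ among
all $\tau$ with $C(\tau)<\infty$. But if a permutation moves only $k$
intervals, and maps the intervals of length greater than $2^{-n}$ to pairwise
disjoint ones, then $n\le C(\tau)\le k+1$.

\paragraph{Remark (the range is optimal).}
The permutations just described have $\|T_{\tau,2}\|_2=1$ and arbitrarily large
$\|T_{\tau,q}\|_q$ for $q<2$. So there is no extrapolation from $p=2$ alone.
Upward extrapolation is excluded in \cite{m2} by an example from \cite{gm}.
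Here is a direct example that covers all $0<p<q<2$.

Let $\cB=\{I:2^{-n}\le|I|\le1/2\}$. Let $\tau$ exchange each $I\in\cB$ with its
dyadic sibling and fix all other intervals. If $I\subseteq K$, then
$\tau(I)\subseteq K\cup\tau(K)$. Hence $C(\tau)\le2$. Give $\bR^\cB$ the norm
$\max_u\sum|a_I|1_{\tau(I)}(u)$, embed it isometrically in $X=\ell^\infty$, and
let $f=\sum_{I\in\cB}e_Ih_I$, where the $e_I$ are the unit vectors of
$\bR^\cB$. For given points $t,u$, at most one $I\in\cB$ satisfies $t\in I$ and
$u\in\tau(I)$. So $\bS f=1$, while $\bS(T_{\tau,q}f)=n$. Thus $M=\Tn{q}{X}$ is
at least $n$, and it is finite because $\tau$ moves finitely many intervals.
Theorem~\ref{down}, with $p$ and $q$ interchanged, gives
$\Tn{p}{X}\le(q/p)2^{1/p}M$. Since $q/(2-q)>p/(2-p)$ and $n$ is arbitrary,
\eqref{law} holds with no constant when $q>p$.

\bigskip
We turn to rearrangements that are bounded for the whole class of UMD spaces.

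\begin{theorem}\label{umd}
Let $1<p_0<\infty$, and assume that
$\|T_{\tau,p_0}\otimes\Id_E\|_{L^{p_0}_E}<\infty$ for all UMD spaces $E$. Then
$\|T_{\tau,1}^{-1}\|_1<\infty$, and
$$
\|T_{\tau,p}\otimes\Id_E\|_{L^p_E}\,
\|T_{\tau,p}^{-1}\otimes\Id_E\|_{L^p_E}<\infty
$$
for all $1<p<\infty$ and all UMD spaces $E$.
\end{theorem}

To apply Theorem~\ref{down} we need a substitute for \eqref{Cp} that is valid
also for $p\ge2$. Proposition~\ref{test} provides it.

\begin{prop}\label{lp}
For $1<p<\infty$ we have $C(\tau)\le e\,\Tn{p}{\ell^{2p}}^{2p}$.
\end{prop}

\begin{proof}
Index the unit vectors of $\ell^{2p}$ by $\cD$ and let
$f=\sum c_I^{1/(2p)}e_Ih_I$, where $c_I\ge0$. Then
$$
(\bS f)^p=\Big(\sum c_I1_I\Big)^{1/2},
\qquad
\big(\bS(T_{\tau,p}f)\big)^p=\Big(\sum c_I\gamma_I^21_{\tau(I)}\Big)^{1/2}.
$$
Hence \eqref{hyp} holds with $\theta=1/2$ and $B=\Tn{p}{\ell^{2p}}^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{umd}]
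Let $P(\tau)$ be the set of $p\in(1,\infty)$ such that $T_{\tau,p}\otimes\Id_E$
is bounded on $L^p_E$, or equivalently on $H^p_E$, for all UMD spaces $E$. With
$\sigma=\tau^{-1}$ and $1/p+1/p'=1$ we claim that
\begin{equation}\label{dual}
p\in P(\tau)\iff p'\in P(\sigma).
\end{equation}
By symmetry it suffices to prove one implication. Let $p\in P(\tau)$ and let
$E$ be UMD. Take finite sums $g=\sum_{J\in\tau(\cA)}y_Jh_J$ with $y_J\in E$ and
$f=\sum_{I\in\cD}x_Ih_I$ with $x_I\in E^*$. Put
$f_\cA=\sum_{I\in\cA}x_Ih_I$. Then
$$
\int\langle T_{\sigma,p'}g,f\rangle
=\sum_{I\in\cA}|I|^{1/p}|\tau(I)|^{1/p'}\langle y_{\tau(I)},x_I\rangle
=\int\langle g,T_{\tau,p}f_\cA\rangle .
$$
Since $E^*$ is UMD and $\bS f_\cA\le\bS f$, the modulus of the right hand side
is at most $K\|g\|_{L^{p'}_E}\|f\|_{L^p_{E^*}}$, with $K$ independent of $f$
and $g$. Choose a dyadic step function of norm one in $L^p_{E^*}$ that norms
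$T_{\sigma,p'}g$, and let $f$ be this function minus its mean. As
$T_{\sigma,p'}g$ has mean zero, we get
$\|T_{\sigma,p'}g\|_{L^{p'}_E}\le2K\|g\|_{L^{p'}_E}$. This proves \eqref{dual}.

By hypothesis $p_0\in P(\tau)$, hence $p_0'\in P(\sigma)$.
Proposition~\ref{lp} shows that $C(\tau)$ and $C(\sigma)$ are both finite.
Theorem~\ref{down} now gives
$$
(1,p_0]\subseteq P(\tau)\qquad\text{and}\qquad(1,p_0']\subseteq P(\sigma).
$$
By \eqref{dual} these inclusions imply $[p_0',\infty)\subseteq P(\sigma)$ and
$[p_0,\infty)\subseteq P(\tau)$. Thus $P(\tau)=P(\sigma)=(1,\infty)$. Finally,
Theorem~\ref{down} for $\sigma$, with $X=\bR$, $q=1$ and $p=2$, gives
$\|T_{\tau,1}^{-1}\|_1\le2\,C(\sigma)^{1/2}<\infty$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{burk}
D.~L. Burkholder.
Distribution function inequalities for martingales.
{\em Ann. Probab.} 1 (1973), 19--42.

\bibitem{garsia}
A.~M. Garsia.
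{\em Martingale Inequalities: Seminar Notes on Recent Progress}.
Benjamin, Reading, Mass., 1973.

\bibitem{gm}
S.~Geiss and P.~F.~X. M\"uller.
Extrapolation of vector valued rearrangement operators.
{\em J. London Math. Soc.} (2) 80 (2009), 798--814. arXiv:0902.1962.

\bibitem{gmp}
S.~Geiss, P.~F.~X. M\"uller and V.~Pillwein.
A remark on extrapolation of rearrangement operators on dyadic $H^s$,
$0<s\le1$.
{\em Studia Math.} 171 (2005), 196--205.

\bibitem{hnvw}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis.
{\em Analysis in Banach Spaces, Volume I}.
Springer, Cham, 2016.

\bibitem{maurey}
B.~Maurey.
Syst\`eme de Haar.
In {\em S\'eminaire Maurey--Schwartz 1974--1975}.
\'Ecole Polytechnique, Paris, 1975.

\bibitem{m1}
P.~F.~X. M\"uller.
Rearrangements of the Haar system that preserve BMO.
{\em Proc. London Math. Soc.} (3) 75 (1997), 600--618. arXiv:math/9601205.

\bibitem{m2}
P.~F.~X. M\"uller.
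Extrapolation of vector valued rearrangement operators II.
{\em J. London Math. Soc.} (2) 85 (2012), 722--736. arXiv:0902.1330.

\bibitem{mp}
P.~F.~X. M\"uller and J.~Penteker.
$p$-summing multiplication operators, dyadic Hardy spaces and atomic
decomposition. arXiv:1310.4312.

\bibitem{smela}
K.~Smela.
Continuous rearrangements of the Haar system in $H_p$ for $0<p<\infty$.
{\em Studia Math.} 189 (2008), 189--199.

\end{thebibliography}
\end{document}
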